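\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\intr}{{\rm int\,}}

\begin{document}
\title[Lower bounds of martingale measure densities]
{A short proof of the criterion for lower bounds of martingale measure densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a convex cone $C$ in a locally convex-solid Riesz space $X$,
Rokhlin and Schachermayer described the functionals $f\in X^*$ that
are dominated by an element of the polar of $C$. We prove their theorem
in a few lines, by separating a cone from an open set in
$X\times\mathbb R$. The argument needs neither their compactness
hypothesis nor the no-arbitrage condition. It also gives the least
possible size of the difference between the dominating element and $f$.
\end{abstract}
\maketitle

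\section{Introduction}
Fix a probability space $(\Omega,\mathcal F,\mathbf P)$ and a convex
cone $C\subset L^\infty$, thought of as the set of gains available in a
market at zero cost. Write
$\langle x,y\rangle=\int_\Omega xy\,d\mathbf P$. The probability
densities $y$ with $\langle x,y\rangle\le 0$ for all $x\in C$ play the
role of martingale measure densities. Rokhlin and Schachermayer
\cite{RS06} studied their lower bounds through the following question.
\begin{itemize}
\item[\bf(Q)] Which $f\in L^1$ admit a majorant $g\in L^1$ with
$\langle x,g\rangle\le 0$ for all $x\in C$?
\end{itemize}

They showed that this happens exactly when $f$ is bounded from above on
those gains whose negative parts lie in a suitable Mackey neighbourhood
of zero. This is a case of their main result \cite[Theorem 1]{RS06},
which deals with a cone $C$ in a locally convex-solid Riesz space $X$.
That theorem has two hypotheses: the no-arbitrage condition
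$C\cap X_+=\{0\}$, and the existence of a weak-star compact set
$\Gamma\subset X^*_+$ generating a weak-star dense convex subcone of
$X^*_+$.

The proof in \cite{RS06} argues by contradiction in the dual space.
A weak-star compact set, built from $\Gamma$ and the polar of a
neighbourhood, is separated from the polar of $C$. The bipolar theorem
places the separating element only in the closure of $C$. One then
needs an approximation argument to show that this element is not
positive, the set $\Gamma$ to normalize it, and the bipolar theorem with
a second approximation to reach the contradiction. Rokhlin
\cite[Lemma 2.2]{R10} later used the same scheme for subspaces of $L^p$,
$1\le p<\infty$. For $f=1$, related results are due to Leitner
\cite{L08} (see the discussion in \cite{R10}) and to Berti, Pratelli and
Rigo \cite{BPR15}, who treat cones in $L^\infty$ and $L^1$ by
compactness arguments.

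Below we separate in $X\times\mathbb R$ instead. The separating
functional is then the required difference $g-f$ itself. No compact
set, closure or bipolar appears, and both hypotheses can be dropped.

The device of adding a real coordinate is classical. It underlies Fan's
consistency criterion for systems of linear inequalities \cite{F68},
and Harrison and Kreps \cite{HK79} used it to extend price functionals.
Also, when $C$ is a subspace, $g-f$ is a positive extension of $-f|_C$,
and the theorem amounts to the Bauer--Namioka extension theorem
\cite[Chap.\,V, 5.4]{S66}; see \cite{AL74} for further results of that
type. Our contribution is the observation that this device proves the
full theorem of \cite{RS06} at once. None of the results just mentioned
is used in the proof.

\section{A direct answer to the question (Q)}
Throughout, vector spaces are real and cones contain zero. A subset $V$
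of a vector lattice $X$ is \emph{solid} if $|x|\le|y|$ and $y\in V$
force $x\in V$. A \emph{locally convex-solid Riesz space} is a vector
lattice with a linear topology that has a base of convex solid
neighbourhoods of zero. We write $x^-=(-x)\vee 0$. For $f,g$ in the
topological dual $X^*$, the inequality $g\ge f$ means that $g-f$ is
non-negative on $X_+=\{x\in X:x\ge 0\}$. For a convex cone $C\subset X$
set
$$ C^\circ=\{g\in X^*:\langle x,g\rangle\le 0\text{ for all }x\in C\},
   \qquad C_V=\{x\in C:x^-\in V\}. $$

The only tool is the basic separation theorem
(\cite[Chap.\,II, 9.1]{S66}, \cite[Theorem 3.4(a)]{Ru91}): if $K$ and
$U$ are disjoint non-empty convex sets in a topological vector space and
$U$ is open, then there are a continuous linear functional $F$ and a
number $\gamma$ with $F\le\gamma$ on $K$ and $F>\gamma$ on $U$. When $K$
is a cone, $\sup_K F=0$, so one may take $\gamma=0$.

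\begin{teo}
Let $C$ be a convex cone in a locally convex-solid Riesz space $X$, and
let $f\in X^*$. The following are equivalent:
\begin{itemize}
\item[(i)] $\sup_{x\in C_V}\langle x,f\rangle<+\infty$ for some convex
solid neighbourhood of zero $V$;
\item[(ii)] $g\ge f$ for some $g\in C^\circ$.
\end{itemize}
\end{teo}

\begin{proof}
(ii) $\Longrightarrow$ (i). As in \cite{RS06}, for $x\in C$ we have
\begin{equation}\label{easy}
 \langle x,f\rangle\le\langle -x,g-f\rangle\le\langle x^-,g-f\rangle.
\end{equation}
By continuity, $g-f\le 1$ on some convex solid neighbourhood of zero
$V$. Then $f\le 1$ on $C_V$.

(i) $\Longrightarrow$ (ii). Let $\lambda\ge 0$ be the supremum in (i).
In $X\times\mathbb R$ take the convex cone and the open convex set
$$ K=\{(y,\langle x,f\rangle):x\in C,\ y\le x\},\qquad
   U=\intr V\times(\lambda,+\infty). $$
They are disjoint: if $x\in C$, $y\in V$ and $y\le x$, then
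$x^-\le|y|$, so $x\in C_V$ and $\langle x,f\rangle\le\lambda$.
Hence some functional $(y,t)\mapsto\langle y,h\rangle+at$, with
$h\in X^*$ and $a\in\mathbb R$, is non-positive on $K$ and strictly
positive on $U$. Since $(0,\lambda+1)\in U$, we have $a>0$, and we may
assume $a=1$. Thus
$$ \langle y,h\rangle+\langle x,f\rangle\le 0
   \quad\text{whenever } x\in C,\ y\le x. $$
Taking $x=0$ gives $h\ge 0$. Taking $y=x$ gives $g:=f+h\in C^\circ$.
\end{proof}

The element $g$ found here is optimal. Positivity on $U$ gives
$h\ge-\lambda$ on $\intr V$. As $V$ is symmetric and
$\alpha V\subset\intr V$ for $0<\alpha<1$, it follows that
$h\le\lambda$ on $V$. By \eqref{easy}, no $g$ satisfying (ii) allows a
smaller bound. Therefore
\begin{equation}\label{exact}
 \sup_{x\in C_V}\langle x,f\rangle
 =\min_{g\in C^\circ,\ g\ge f}\ \sup_{y\in V}\,\langle y,g-f\rangle
\end{equation}
for every $V$ as in (i).

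Suppose that the topology comes from a lattice norm with closed unit
ball $B$. Every neighbourhood of zero contains some $rB$, $r>0$, and
$C_{rB}=rC_B$. So it is enough to test (i) with $V=B$, and the
right-hand side of \eqref{exact} becomes $\min\|g-f\|$. For $X=L^\infty$
we obtain a quantitative form of \cite[Corollary 1]{RS06}.

\begin{cor}
Let $C\subset L^\infty$ be a convex cone and $f\in(L^\infty)^*$. The
following are equivalent:
\begin{itemize}
\item[(i)] $\lambda=\sup\{\langle x,f\rangle:x\in C,\ x^-\le 1
\text{ a.s.}\}<+\infty$;
\item[(ii)] some $g\in(L^\infty)^*$ with $g\ge f$ is non-positive on $C$.
\end{itemize}
In this case the least value of $\|g-f\|$ in {\rm(ii)} is $\lambda$.
\end{cor}

For completeness we also derive the answer to {\bf (Q)} in all the forms
given in \cite[Corollary 2]{RS06}. By an $N$-function we mean a convex
$\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$ such that
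$\varphi(t)/t$ tends to $0$ as $t\to 0$ and to $\infty$ as $t\to\infty$.
Its Luxemburg norm
$$ \|x\|_\varphi=\inf\Big\{r>0:\int_\Omega\varphi(|x|/r)\,d\mathbf P
   \le 1\Big\} $$
is a lattice norm on $L^\infty$, and $\|x\|_\varphi\le 1$ exactly when
$\int_\Omega\varphi(|x|)\,d\mathbf P\le 1$.

\begin{cor}
Let $C\subset L^\infty$ be a convex cone and $f\in L^1$. The following
are equivalent:
\begin{itemize}
\item[(i)] for some sequence $\varepsilon_k>0$, $f$ is bounded from
above on
$$\{x\in C:\mathbf P(x^-\ge k)\le\varepsilon_k\text{ for all }k\ge 1\};$$
\item[(ii)] for some $N$-function $\varphi$, $f$ is bounded from above
on $\{x\in C:\|x^-\|_\varphi\le 1\}$;
\item[(iii)] for some convex solid neighbourhood of zero $V$ in the
Mackey topology $\tau(L^\infty,L^1)$, $f$ is bounded from above on $C_V$;
\item[(iv)] some $g\in L^1$ with $g\ge f$ is non-positive on $C$.
\end{itemize}
\end{cor}

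\begin{proof}
(iii) $\Longleftrightarrow$ (iv). The topology $\tau(L^\infty,L^1)$ is
locally convex-solid \cite[Section 11]{AB85} and has dual $L^1$, so
Theorem 1 applies.

(iv) $\Longrightarrow$ (i). Choose $\varepsilon_k>0$ so that
$\langle I_A,g-f\rangle\le 2^{-k}$ whenever
$\mathbf P(A)\le\varepsilon_k$. Since
$x^-\le 1+\sum_{k\ge 1}I_{\{x^-\ge k\}}$, inequality \eqref{easy} bounds
$f$ by $\|g-f\|_{L^1}+1$ on the set in (i).

(i) $\Longrightarrow$ (ii). The locally finite sum
$\varphi(t)=\sum_{k\ge 1}\varepsilon_k^{-1}(\max\{t-k+1,0\})^2$ is an
$N$-function with $\varphi(k)\ge 1/\varepsilon_k$. By Markov's
inequality, the set in (ii) is contained in the set in (i).

(ii) $\Longrightarrow$ (iv). Give $L^\infty$ the lattice norm
$\|x\|=\|x\|_\varphi+\int_\Omega|xf|\,d\mathbf P$. Then $f$ is
continuous, and condition (i) of Theorem 1 holds for the unit ball. We
get a $\|\cdot\|$-continuous functional $g\ge f$ that is non-positive on
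$C$. As $\|I_A\|\to 0$ when $\mathbf P(A)\to 0$, the set function
$A\mapsto\langle I_A,g\rangle$ is countably additive and absolutely
continuous. Its Radon--Nikodym density represents $g$ on simple
functions, and hence on $L^\infty$ by uniform approximation.
\end{proof}

\section{Examples}
The first example shows that removing the hypothesis on $\Gamma$
enlarges the class of spaces covered. The second illustrates formula
\eqref{exact}.

\vspace{0.7pc}
{\bf Example 1.} Let $X=\mathbb R^{\mathbb N}$ with the product topology
and the coordinatewise order. This is the space $L^0$ over
$\Omega=\mathbb N$ when all points have positive probability. It is
locally convex-solid, so Theorem 1 applies.

Suppose that $\Gamma\subset X^*_+$ generates a weak-star dense convex
subcone of $X^*_+$, and let $e_n$ be the $n$th unit vector. The $n$th
coordinate functional lies in $X^*_+$ and does not vanish at $e_n$, so
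$\langle e_n,\xi_n\rangle>0$ for some $\xi_n\in\Gamma$. Define
$x\in X_+$ by $x(n)=n/\langle e_n,\xi_n\rangle$. From $x\ge x(n)e_n$ we
get $\langle x,\xi_n\rangle\ge n$ for all $n$. Hence $\Gamma$ is not
weak-star compact.

\vspace{0.7pc}
{\bf Example 2.} Let $C\subset L^1$ be a convex cone, and suppose that
for some $k\ge 0$
$$ \int_\Omega x\,d\mathbf P\le k\int_\Omega x^-\,d\mathbf P,
   \qquad x\in C. $$
Apply \eqref{exact} with $X=L^1$, $f=1$ and $V$ the unit ball. It gives
$g\in L^\infty$, non-positive on $C$, with $1\le g\le 1+k$. After
normalization, $g$ is the density of a probability $\mathbf Q$ such that
$$ (1+k)^{-1}\mathbf P\le\mathbf Q\le(1+k)\mathbf P,\qquad
   \int_\Omega x\,d\mathbf Q\le 0,\quad x\in C. $$
This recovers the existence result of Berti, Pratelli and Rigo
\cite[Section 4]{BPR15}.

\end{document}
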